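\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Can $\nu z$ Be Smaller Than One at the Field Tuned Superconductor-Insulator Transition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact inequality is derived for the magnetoconductance of amorphous films of interacting bosons or electrons with finite range couplings. It bounds the slope that is measured in scaling experiments, and holds at every temperature in arbitrarily large samples. At a field tuned critical point with finite conductance and a relaxation time of order $\hbar/k_BT$, it gives $\nu z\geq1$ without any assumption about $z$. The value $\nu z\approx0.7$ found in amorphous Bi can therefore persist to $T=0$ in such films only if the relaxation time grows at least as fast as $T^{-1.4}$. We discuss the consequences for the proposed explanations of this value.
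\end{abstract}

\pacs{74.40.Kb, 74.78.-w, 72.15.Rn}
\maketitle

In Fisher's scaling theory, the field tuned superconductor-insulator (SI) transition of a disordered film is a quantum critical point with exponents $\nu\geq1$ and $z=1$ \cite{Fisher}. Measurements on InO$_x$ and MoGe gave $\nu z\approx1.3$ \cite{Hebard}. Markovi\'c, Christiansen and Goldman found $\nu z=0.7\pm0.1$ in amorphous Bi, and asked whether this signals a new universality class \cite{Markovic}. A similar value was later seen in NbSi \cite{Aubin}. To our knowledge no existing theorem excludes it. The bound $\nu\geq1$ of Harris and of Chayes {\it et al.} \cite{Harris,Chayes}, like its recent extensions \cite{Feldman}, applies when the tuning parameter changes the distribution of the disorder, which a uniform field does not obviously do. It constrains a finite size length, which may differ from the intrinsic one \cite{Pazmandi}. It also leaves $z$ free, whereas the experiment determines the product $\nu z$. We remove these three restrictions by bounding the measured slope itself. A dilation turns the field into a parameter of the disorder, and causality then limits the area of film that can contribute to the slope.

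The films considered are built from grains placed independently at random, with mean density $n$. A grain may be a superconducting island or a single atom, and has finitely many states. Grain $i$ has a position $x_i$, a charge operator $Q_i$, a size $\rho_i=e^{y_i}$, a potential $\epsilon_i$ and other parameters $\zeta_i$. The triples $(y_i,\epsilon_i,\zeta_i)$ are drawn independently from a smooth density $p$ of compact support, for which $\partial_y\ln p$ and $\partial_\epsilon\ln p$ have finite moments of all orders. Each grain also has an independent weight $u_i$, uniform on $[0,1]$. A grain with $u_i=0$ is decoupled and has no effect on the others. The film is a torus of side $L$, and the average $\E$ includes the two boundary phases, so that the ensemble is translation invariant. The total flux is quantized, so derivatives with respect to the field $B>0$ are taken at fixed $BL^2$. We set $\hbar=k_B=e=1$.

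The Hamiltonian $H$ consists of single grain terms and couplings $h_i$, all conserving charge and fermion parity. The potentials and the chemical potential enter as $(\epsilon_i-\mu)Q_i$, and the field enters through Peierls phases. The coupling $h_i$ acts on, and depends on, only the grains within unit distance of $x_i$. Its current and diamagnetic operators are $j_i=i[h_i,P_i]$ and $k_i=[P_i,[h_i,P_i]]$, where $P_i$ is the dipole moment of these grains along the measuring direction. We assume that $\|h_i\|+\|j_i\|+\|k_i\|$, summed over any unit square, is at most one, which fixes the unit of energy. All terms are continuously differentiable in the parameters $(u,y,\epsilon)$ of any given grain, and the summed norms $D$ of these derivatives have a finite mean. These conditions are to hold in a neighborhood of the support of $p$.

Finally, the film is amorphous in the sense that it contains no fixed length such as a lattice constant:
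\begin{equation}
H(\{\lambda x_i,\lambda\rho_i\},B/\lambda^2)=H(\{x_i,\rho_i\},B).
\label{cov}
\end{equation}
An example is the dirty boson model, with charging energies $U_iQ_i^2$ and
\begin{equation}
h_i=-\frac{E_iu_i}{c_i^2}\sum_{l\neq i}u_lf_{il}
\left(e^{i\theta_{il}}b_i^\dagger b_l+{\rm h.c.}\right).
\end{equation}
Here $\zeta_i=(U_i,E_i)$ and $f_{il}=f(|x_i-x_l|/\rho_i)$, where $f\geq0$ is smooth and compactly supported, with $f(0)>0$. The factor $c_i=1+\sum_lu_lf_{il}$ makes the couplings saturate where grains pile up.

Let $\varphi\geq0$ be a weight of unit integral, bounded by $4/\ell^2$ and supported on a square patch of side $\ell$ centered at the origin. The current density on the patch, per unit uniform electric field, is the thermal expectation $G=\langle\hat G\rangle$ of
\begin{equation}
\hat G=t\sum_i\varphi(x_i)\Big\{k_i-i\!\int_0^\infty\! ds\,e^{-s/t}[j_i(s),J]\Big\},
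\label{G}
\end{equation}
with $J=\sum_ij_i$. This is the Kubo formula with time cutoff $t$ \cite{Kubo}. By translation invariance, $\sigma_t=\E G$ is exactly the mean conductivity of the whole film at imaginary frequency $1/t$, for every $\ell$.

The field sweep may be accompanied by a change of chemical potential, for instance to keep the charge fixed. We let $\gamma=d\mu/d\ln B$ be any bounded number and define
\begin{equation}
X=-(1-u)\partial_u+\tfrac12\partial_y-\gamma\partial_\epsilon .
\end{equation}
It is shown below that deforming every grain along $X$ is equivalent to raising $\ln B$. A modulated deformation couples to $V_q=\sum_ie^{iq\cdot x_i}X_iH$. If it is switched off at time zero, the largest linear response remaining at time $t$ is
\begin{equation}
M(t)=\sup_q\ T^{-1}\big|\E\,(\hat G(t);V_q)\big|,
\label{M}
\end{equation}
where $(\,\cdot\,;\cdot\,)$ is Kubo's connected canonical correlation \cite{Kubo}.

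Our main result is the following. {\it Let $t\geq3$, $\ell=480\,vt\ln t$ and $L>6\ell$, where $v$ is the velocity in Eq.~(\ref{LR}) below. Then for every $\eta>0$ and every $T>0$,}
\begin{equation}
\Big|B\frac{\partial\sigma_t}{\partial B}\Big|\leq
C_\eta\,t^{1+\eta}\big(1+\E|G|\big)+3M(t).
\label{main}
\end{equation}
Here and below, constants $C$ are independent of $T$, $t$ and $L$. No scaling hypothesis enters Eq.~(\ref{main}).

To apply it, consider the scaling law \cite{Fisher,Damle}
\begin{equation}
\sigma_t=\Sigma\big((B-B_c)T^{-1/\nu z},\,tT\big),
\label{scal}
\end{equation}
whose dc limit is fitted in the experiments. We need three properties of the critical point. They are to hold at $B=B_c$ and $t=a/T$, for one fixed number $a$ however large, when first $L\to\infty$ and then $T\to0$.

(i) The slope $|\partial\sigma_t/\partial B|$ grows as $T^{-1/\nu z}$, as in Eq.~(\ref{scal}).

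(ii) The conductance is finite, meaning that $\E|G|$ stays bounded. This quantity exceeds $\sigma_t$ only through patches whose average current runs against the electric field.

(iii) The film relaxes on the time scale $1/T$, meaning that $M(t)\leq\frac14|B\,\partial\sigma_t/\partial B|$.

By (iii), the last term of Eq.~(\ref{main}) can be absorbed on the left. Then (i) and (ii) give $T^{-1/\nu z}\leq CT^{-1-\eta}$ for every $\eta>0$, so that
\begin{equation}
\nu z\geq1 .
\label{nuz}
\end{equation}
If the three properties hold only at a longer time $t\propto T^{-\kappa}$, the same argument gives $\kappa\geq1/\nu z$. The value $\nu z=0.7$ requires $\kappa>1.4$, and even $\nu z=0.8$ requires $\kappa\geq1.25$.

The proof of Eq.~(\ref{main}) begins with the dilation. Take a film in the field $Be^b$ and enlarge it by $\lambda=e^{b/2}$. By Eq.~(\ref{cov}), it becomes a film of side $L$ in the field $B$ with the same Hamiltonian. Its conductivity is also unchanged, because $j_i$ scales as $\lambda$, while $k_i$ and the area scale as $\lambda^2$. After the shift of $\mu$ is absorbed into the $\epsilon_i$, the only change is that the grains have the intensity
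\begin{equation}
\pi_b=ne^{-b}\,p(y-b/2,\epsilon+\gamma b,\zeta).
\end{equation}
Its logarithmic derivative at $b=0$ is
\begin{equation}
g=-1-\tfrac12\partial_y\ln p+\gamma\,\partial_\epsilon\ln p,
\end{equation}
which has mean $-1$. The ensemble average of $G$ is $\exp(-ne^{-b}L^2)\sum_N\frac1{N!}\int G\prod_{i=1}^N\pi_b$. Since $G$ is bounded, this can be differentiated term by term, giving
\begin{equation}
B\frac{\partial\sigma_t}{\partial B}=\E[G\,S(1)],\quad
S(W)=\sum_iW(x_i)g_i+n\!\int\! W.
\label{ward}
\end{equation}
That positional disorder makes a uniform field look random is familiar from Josephson arrays \cite{Granato}. Equation (\ref{ward}) says more: the response to the field is exactly a response to the statistics of the grains.

We next resolve this response in space. Let $\E_x$ denote the average with one additional random grain at $x$, and let $G^0$ be the value of $G$ without that grain. The Mecke formula \cite{Last} states that the mean of a sum over grains equals $n\int d^2x\,\E_x$ of the summand, evaluated on the additional grain. Hence
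\begin{equation}
\E[G\,S(W)]=\!\int\! W\chi,\quad \chi(x)=n\E_x[g\,(G-G^0)].
\label{chi}
\end{equation}
Because $G=G^0$ at $u=0$, we have $\int_0^1(G-G^0)\,du=\int_0^1(1-u)\partial_uG\,du$. Integrating by parts in $y$ and $\epsilon$ as well, we obtain
\begin{equation}
\chi(x)=n\E_x[XG]=n\E_x\big[\langle X\hat G\rangle-T^{-1}(\hat G;V)\big],
\label{chi2}
\end{equation}
where $X$ acts on the additional grain and $V=XH$. We compare this with
\begin{equation}
\chi_t(x)=-nT^{-1}\E_x(\hat G(t);V).
\end{equation}
By the Mecke formula again, $|\int e^{iq\cdot x}\chi_t|\leq M(t)$ for every $q$. Kubo's identity $T^{-1}\partial_s(\hat G(s);V)=-i\langle[\hat G(s),V]\rangle$ gives
\begin{equation}
|\chi-\chi_t|\leq n\E_x\Big[|\langle X\hat G\rangle|+\!\int_0^t\! ds'\,\|[\hat G(s'),V]\|\Big].
\label{diff}
\end{equation}
The factor $1/T$ has disappeared, and the right side can be estimated without knowing the thermal state.

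For this estimate, divide the torus into cells of side between $1/2$ and $1$, and regard each cell as one site. The Lieb-Robinson theorem \cite{LR} applies to bounded finite range couplings with arbitrary single site terms, for bosons or fermions \cite{NRSS}. It provides constants $C$ and $v\geq1$ such that
\begin{equation}
\|[A(s),A']\|\leq C\|A\|\|A'\|\,e^{v|s|-r}
\label{LR}
\end{equation}
for parity even operators supported within distance 3 of two points a distance $r$ apart. Summing over cells in Eq.~(\ref{G}) gives $\|\hat G\|\leq Ct^4$.

We also need a bound on double commutators. Take three such operators of unit norm, at times within an interval of length $\tau\geq1$, and let $\Delta$ be the largest distance between their three locations. One endpoint of the longest side is at least $\Delta/2$ from both other points. The Jacobi identity places the corresponding operator in the inner commutator, so the double commutator has norm at most $C\min\{1,e^{v\tau-\Delta/2}\}$. Now fix two of the locations at least $d$ apart, and sum over the cell containing the third. If that cell is a distance $r$ from the first location, then $\Delta\geq r$ and $\Delta/2\geq d/3+r/6$. The sum is therefore at most
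\begin{equation}
C\min\{\tau^2,\,e^{v\tau-d/3}\}.
\label{double}
\end{equation}

Let $x$ be a distance $d\geq12vt$ from the nearest cell that meets the patch. Write $J_\alpha$ for the current in cell $\alpha$, and $J_\alpha^\varphi$ for the same sum weighted by $\varphi$, so that $\sum_\alpha\|J^\varphi_\alpha\|\leq C$. The commutator $[\hat G(s'),V]$ contains the double commutators $[[J^\varphi_\alpha(s+s'),J_{\alpha'}(s')],V]$. Since $XJ_\alpha^\varphi=0$, Duhamel's formula shows that $X\hat G$ contains $\int_0^sds''[[V(s''),J^\varphi_\alpha(s)],J_{\alpha'}]$. For $0\leq s'\leq t$, Eq.~(\ref{double}) with $\tau=s+t$ bounds both contributions by
\begin{equation}
CDt\!\int_0^\infty\!\! ds\,e^{-s/t}(s+t)\min\{(s+t)^2,e^{v(s+t)-d/3}\}.
\end{equation}
For $s\leq d/12v$ the minimum is at most $e^{-d/6}$. For larger $s$ we use $e^{-s/t}\leq e^{-d/24vt}e^{-s/2t}$. The whole expression is thus at most $CDt^5e^{-d/24vt}$. The remaining terms are single commutators, of $k_i(s')$ with $V$ and of $J^\varphi_\alpha(s)$ with $XJ$. They obey the same bound by Eq.~(\ref{LR}) and the same splitting of the integral. Since $D$ has a finite mean, Eq.~(\ref{diff}) yields
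\begin{equation}
|\chi(x)-\chi_t(x)|\leq Ct^6e^{-d/24vt}.
\label{far}
\end{equation}
In other words, the part of the slope that originates outside the light cone of the patch cannot have relaxed by time $t$.

To separate the near and far parts, let $A$ and $A'$ now be centered squares of sides $4\ell$ and $2\ell$, and take the window $W=1_A*1_{A'}/|A'|$. It lies between 0 and 1, equals 1 on $A'$, and vanishes outside the square of side $6\ell$. By the Cauchy-Schwarz inequality and Parseval's identity, the moduli of its Fourier coefficients sum to at most $(|A|/|A'|)^{1/2}=2$. Equations (\ref{ward}) and (\ref{chi}) give
\begin{align}
B\frac{\partial\sigma_t}{\partial B}={}&\E[G\,S(W)]+\int(1-W)\chi_t\nonumber\\
&+\int(1-W)(\chi-\chi_t).
\label{split}
\end{align}
Expanding $1-W$ in plane waves bounds the second term by $3M(t)$. In the third term $d\geq\ell/2-2$, so Eq.~(\ref{far}) bounds it by $Ct^7\ell\,e^{-\ell/48vt}\leq C/t$.

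The first term is treated in the manner of Refs.~\cite{Chayes,Schwartz}. The Poisson sum $S(W)$ has mean zero. Its cumulant of order $k\geq2$ is $n\,\E[g^k]\int W^k$, which is $O(\ell^2)$. Hence $\E[S(W)^m]\leq C_m\ell^m$ for every even $m$, and H\"older's inequality gives
\begin{equation}
|\E[G\,S(W)]|\leq C_m\,\ell\,(\sup|G|)^{1/m}(\E|G|)^{1-1/m}.
\label{near}
\end{equation}
Since $\sup|G|$ is bounded by a fixed power of $t$, a sufficiently large $m$ makes this at most $C_\eta t^{1+\eta}(1+\E|G|)$. This completes the proof of Eq.~(\ref{main}).

Equation (\ref{main}) is a theorem for the stated class of films. Properties (i)--(iii) are hypotheses that express the quantum critical interpretation of the data, and we have not derived them from $H$. Property (iii) asks only for decay by a fixed factor, so power law tails do not spoil it. Conservation of energy and charge leaves a residue in $M$, equal to the change in conductivity caused by a shift of $T$ and $\mu$. The thermal part is expected to be small for $tT\gg1$, because the dc conductivity is independent of $T$ at $B_c$. The charge part can be cancelled by the choice of $\gamma$. With this understood, we turn to the explanations of $\nu z\approx0.7$ considered in Ref.~\cite{Markovic}.

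One suggestion was that the bound on $\nu$ is an artifact of averaging over finite samples \cite{Pazmandi}. That objection does not reach Eq.~(\ref{main}), which is uniform in $L$ and involves no finite size scaling.

Even the mild restriction on fluctuations in (ii) can be dropped if the conductance is read from the Johnson noise of the patch. For $t\geq1/T$, put
\begin{equation}
Y=t^{-1/2}\!\int_0^t\! ds\sum_i\varphi(x_i)^{1/2}j_i(s),\quad
\hat G=\frac{(Y-\langle Y\rangle)^2}{2T}.
\end{equation}
The mean of this $G$ is the Nyquist estimate of the conductivity. It is invariant under dilation, so Eq.~(\ref{ward}) holds with the flux through the patch held fixed. We have $\|Y\|\leq Ct^{1/2}\ell$, while Eq.~(\ref{LR}) bounds $\|XY\|$ and $\|[Y(s'),V]\|$ by $CDt^{3/2}\ell\,e^{2vt-d}$. The term $X\langle Y\rangle$ drops out of $\langle X\hat G\rangle$, because it multiplies $\langle Y-\langle Y\rangle\rangle=0$. Equations (\ref{far})--(\ref{near}) therefore hold as before. Now $G\geq0$, so (ii) says only that the measured conductance is finite, however broad its distribution may be.

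A second suggestion was that the disorder in Bi is so fine grained that the clean 3D XY exponents, with $\nu z\approx0.67$, survive. The density of grains and the width of $p$ affect only the constants in Eq.~(\ref{main}), so fine grained disorder does not evade Eq.~(\ref{nuz}). It can make the constants large, however. Our result is consistent with an effective exponent near 0.7 over a limited range of temperature, and it does not predict where that range ends. Thickness tuning across the same phase boundary gave $\nu z=1.4\pm0.2$ \cite{Markovic2}. Of the two measured values, only this one can belong to a critical point satisfying (i)--(iii).

Amplitude fluctuations, damping by unpaired electrons \cite{Wagenblast} and spin-orbit scattering were also considered. These can be included by giving the grains electronic orbitals with suitable interactions and hopping, since the proof never refers to an order parameter. They may change the universality class or the critical resistance, but they cannot lower $\nu z$ below one while (i)--(iii) hold.

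Unscreened Coulomb forces lie outside Eq.~(\ref{LR}), and for them we obtain a weaker statement. If every other energy is a random multiple of $1/\rho_i$, the dilation takes $H$ to $H/\lambda$. Equations (\ref{ward}) and (\ref{chi}) then hold with $\gamma=0$ and with $B\partial_B$ replaced by $B\partial_B+\frac12(T\partial_T-t\partial_t)$. The added terms vanish on Eq.~(\ref{scal}) at $B_c$. Let $\xi_T$ be a patch size at which $\int W\chi$ accounts for at least half of the slope. This length is defined within the infinite film. The Cauchy-Schwarz inequality gives
\begin{equation}
|B\,\partial\sigma_t/\partial B|\leq12\,\xi_T\,(n\,\E[g^2])^{1/2}\,\delta G,
\end{equation}
where $\delta G$ is the rms fluctuation of $G$. If $\xi_T\propto T^{-1/z}$ and $\delta G$ is bounded, then $\nu\geq1$. This excludes the pair $\nu\approx0.7$, $z\approx1$ inferred from electric field scaling \cite{Markovic2} as asymptotic exponents.

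The absence of a lattice constant is essential to the argument. A periodic array cannot be dilated into another member of its own ensemble, even if its couplings are random. Our results therefore place no bound on field tuning in such arrays.

To settle the meaning of $\nu z\approx0.7$, it would be valuable to measure the relaxation of the conductance together with $(dR/dB)|_{B_c}$ at lower temperatures. In a film described by our model, with a finite critical conductance, either the slope must cross over to growth no faster than about $1/T$, or the relaxation time must become much longer than $\hbar/k_BT$.

\end{document}
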